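\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Qes}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Rogosinski Abscissa Problem: Partial sums of Dirichlet series with values in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} A classical theorem of Rogosinski says that if a power series is bounded by $1$ in the unit disk, then all its partial sums are bounded by $1$ in the disk of radius $1/2$. In 2007, Aizenberg, Gotlib and Vidras conjectured the following analogue: if an ordinary Dirichlet series maps the half-plane $\re s>0$ into a convex domain, then all its partial sums map $\re s>1$ into the same domain. They proved this with $1.7267$ in place of $1$. Through the Bohr transform, the conjecture becomes a moment problem on the infinite-dimensional torus. We solve this moment problem and prove the conjecture for all convex domains, bounded or not. We also show that the optimal abscissa $\sigma_N$ for the $N$-th partial sum equals $1$ only for $N=2,3$, and that
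$$\sigma_N=\frac{2\log\log N-\log\log\log N+O(1)}{\log N}.$$
This is the Dirichlet series counterpart of a formula of Schur and Szeg\H{o}.

\tableofcontents

\section{Introduction}

In 1923, Rogosinski \cite{Ro} found that the partial sums of a bounded power series obey the bound of the series itself on a smaller disk. More precisely, if $|\sum_{k=0}^\infty c_kz^k|\leq1$ for $|z|<1$, then
\begin{equation}\label{rog}
|c_0+c_1z+\cdots+c_Lz^L|\leq1
\end{equation}
for all $L$ and all $|z|\leq\frac12$, and the radius $\frac12$ cannot be increased. Two years later, Schur and Szeg\H{o} \cite{SS} studied each partial sum separately (see also \cite{Sz} for a summary). They identified the largest radius $r_L$ on which (\ref{rog}) holds with the largest $r$ such that $1+2\sum_{k=1}^Lr^k\cos k\theta$ is nonnegative, and they showed that
\begin{equation}\label{schur}
r_L=1-\frac{\log 2L-\log\log 2L+o(1)}{L},\quad L\rightarrow\infty.
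\end{equation}
Aizenberg, Elin and Shoikhet \cite{AES} later extended Rogosinski's theorem to mappings of several variables with values in a convex domain.

The corresponding problem for Dirichlet series was raised by Aizenberg, Gotlib and Vidras \cite{AGV}. To state it, we fix some notation. Put $\C_\theta=\{s\in\C:\re s>\theta\}$. By a \textit{convex domain} we mean a nonempty open convex set $G\subsetneq\C$. Let $\mathcal{D}(G)$ be the class of Dirichlet series $f(s)=\sum_{n=1}^\infty a_nn^{-s}$ which converge in $\C_0$ and satisfy $f(\C_0)\subseteq G$, and write
$$S_Nf(s)=\sum_{n=1}^Na_nn^{-s}.$$
Define
$$\sigma_N(G)=\inf\{\sigma\geq0:\ S_Nf(\C_\sigma)\subseteq G\ \text{for all}\ f\in\mathcal{D}(G)\}.$$
The \textit{Rogosinski abscissa} of $G$ is
$$\mathbf{r}(G)=\sup_{N\in\N}\sigma_N(G).$$
In \cite{AGV} this number is studied for bounded $G$. For unbounded $G$ it is replaced there by a variant $\mathbf{r}_a(G)$, in which only series converging absolutely in $\C_0$ are allowed. It was proved in \cite{AGV} that these numbers do not depend on $G$ and that they lie between $1$ and $1.7267$. The final remark of that paper states the conjecture
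\begin{equation}\label{conj}
\mathbf{r}(G)=1\ \text{ for bounded }G,\qquad \mathbf{r}_a(G)=1\ \text{ for all }G.
\end{equation}

The lower bound $1$ comes from power series in $2^{-s}$, so the conjecture says that the remaining primes cost nothing. The upper bound $1.7267$, the best one in the literature as far as we know, comes from the \textit{isometric Bohr abscissa} $\mathbf{b}$ of Balasubramanian, Calado and Queff\'elec \cite{BCQ}. This is the least $\sigma$ such that $\sum_n|a_n|n^{-\sigma}\leq\sup_{\C_0}|f|$ for all bounded Dirichlet series (see \cite{BSZ} for recent work on such abscissas). One has $\mathbf{r}(G)\leq\mathbf{b}$, but also $\mathbf{b}\geq\log3/\log2=1.58\ldots$ by \cite{BCQ}. Hence (\ref{conj}) cannot be reached by replacing the coefficients with their moduli. Nor does it follow from the known estimates for the norm of $S_N$ on bounded Dirichlet series \cite{BCQ,CF}, since (\ref{conj}) is an inequality with constant exactly $1$.

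In the present paper we prove (\ref{conj}) for the whole class $\mathcal{D}(G)$, and we find the analogue of (\ref{schur}).

Section 2 uses the Bohr transform to restate the problem. We show that $\sigma_N=\sigma_N(G)$ is the least $\sigma$ for which
$$1,\ 2^{-\sigma},\ \ldots,\ N^{-\sigma},\ 0,\ 0,\ \ldots$$
is the moment sequence of a probability measure on the infinite-dimensional torus. Neither boundedness of $G$ nor absolute convergence plays any role.

In Section 3 we construct such measures and obtain
$$\sigma_2=\sigma_3=1,\qquad\sigma_N<1\quad(N\geq4).$$
Thus $\mathbf{r}(G)=\mathbf{r}_a(G)=1$ for every convex domain $G$. In particular, every bounded Dirichlet series satisfies
$$\Big|\sum_{n=1}^N\frac{a_n}{n}\Big|\leq\sup_{s\in\C_0}|f(s)|,\quad N=1,2,\ldots.$$
For $N\leq11$ the measure is built from integer weights on the primes and a product of Poisson measures. For $N\geq12$ it comes from an explicit positive definite function on the real line. All numerical inequalities involved can be checked by hand.

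Section 4 deals with large $N$. We prove that $\sigma_NN^{\sigma_N}$ is comparable to $\log N$, which gives
$$\sigma_N=\frac{2\log\log N-\log\log\log N+O(1)}{\log N}.$$
This is asymptotically twice the value that (\ref{schur}) yields for power series in $2^{-s}$.

The last section contains two applications, to the zeros and to the integral means of partial sums.

\section{Preliminaries}

\subsection{The Bohr transform and moment sequences}

We identify a point $(z_1,z_2,\ldots)$ of the compact group $\T^\infty$ with the completely multiplicative function $\chi:\N\rightarrow\T$ whose value at the $j$-th prime is $z_j$. The \textit{Bohr transform} of a Dirichlet polynomial $P(s)=\sum_{n\leq M}a_nn^{-s}$ is
$$\mathbf{B}P(\chi)=\sum_{n\leq M}a_n\chi(n),\quad\chi\in\T^\infty.$$
By Kronecker's theorem, the characters $n\mapsto n^{-it}$ $(t\in\R)$ are dense in $\T^\infty$. Hence $\mathbf{B}P(\T^\infty)$ is the closure of $P(i\R)$. We also need Bohr's theorem \cite{Bo}: a Dirichlet series which converges and is bounded in $\C_\theta$ converges uniformly in $\C_{\theta+\varepsilon}$ for every $\varepsilon>0$. Both facts can be found in \cite{QQ}.

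The following lemma is known (compare \cite{QS}); we include the short proof.

\begin{lem}\label{uniform}
If $f=\sum_na_nn^{-s}$ belongs to $\mathcal{D}(\C_0)$, then the series converges uniformly in $\C_\varepsilon$ for every $\varepsilon>0$, and $\re a_1>0$.
\end{lem}
\begin{proof}
The series converges absolutely in $\C_1$, so $|f|$ is bounded by some constant $C$ on $\re s\geq2$. A function $g$ with positive real part in the unit disk satisfies $|g(z)|\leq|g(0)|\frac{1+|z|}{1-|z|}$. Applying this in the disk of radius $2$ centered at $2+it$, we get $|f(\sigma+it)|\leq4C/\sigma$ for $0<\sigma\leq2$. Bohr's theorem now gives the first assertion.

The function $\chi\mapsto\re\sum_na_nn^{-2}\chi(n)$ is continuous on $\T^\infty$. It is nonnegative by Kronecker's theorem, and it is positive at $\chi\equiv1$. Its integral against the Haar measure, which equals $\re a_1$, is therefore positive.
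\end{proof}

We call $m:\N\rightarrow\C$ a \textit{moment sequence} if there is a Borel probability measure $\mu$ on $\T^\infty$ such that
$$m(n)=\int_{\T^\infty}\chi(n)\dd\mu(\chi),\quad n\in\N.$$
The mixed moments $\int\chi(n)\overline{\chi(k)}\dd\mu$, with $n,k>1$ coprime, are not prescribed. Our constructions exploit this freedom.

\begin{lem}\label{moments}
\begin{itemize}
\item[(1)] The pointwise product of two moment sequences is a moment sequence.
\item[(2)] A completely multiplicative function $\psi$ with $\psi(1)=1$ and $0\leq\psi(p)\leq1$ for all primes $p$ is a moment sequence.
\end{itemize}
\end{lem}
\begin{proof}
For (1), take the convolution of the two measures. For (2), let the coordinates $\chi(p)$ be independent, with $\chi(p)$ distributed according to the Poisson measure of the point $\psi(p)$ (the point mass at $1$ if $\psi(p)=1$). The mean of $\chi(p)^k$ is then $\psi(p)^k$ for $k\geq1$, and independence gives the claim.
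\end{proof}

\subsection{From partial sums to moment sequences}

For $N\in\N$ and $\sigma\geq0$, put
$$m_{N,\sigma}(n)=\begin{cases}n^{-\sigma},&n\leq N,\\ 0,&n>N.\end{cases}$$
The next proposition takes the place of the Schur--Szeg\H{o} criterion.

\begin{prop}\label{criterion}
Let $G$ be a convex domain, $N\in\N$ and $\sigma\geq0$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $m_{N,\sigma}$ is a moment sequence;
\item[(2)] $S_Nf(\C_\sigma)\subseteq G$ for every $f\in\mathcal{D}(G)$;
\item[(3)] $S_NP(\C_\sigma)\subseteq G$ for every Dirichlet polynomial $P\in\mathcal{D}(G)$;
\item[(4)] $\re S_NP(\sigma)\geq0$ for every Dirichlet polynomial $P$ with $\re\mathbf{B}P\geq0$ on $\T^\infty$.
\end{itemize}
\end{prop}
\begin{proof}
Since $S_N(af+b)=aS_Nf+b$, conditions (2) and (3) are unchanged when $G$ is replaced by $aG+b$ with $a\neq0$.

(1)$\Rightarrow$(2). The domain $G$ is the intersection of the open half-planes containing it, so we may assume $G=\C_0$. Fix $s\in\C_0$ and $\eta>0$. By Lemma \ref{uniform}, there is $M\geq N$ such that $\re S_Mf(s+it)\geq-\eta$ for all $t\in\R$. Kronecker's theorem gives
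$$\re\sum_{n\leq M}a_nn^{-s}\chi(n)\geq-\eta,\quad\chi\in\T^\infty.$$
Integrating against a measure representing $m_{N,\sigma}$, we obtain $\re S_Nf(s+\sigma)\geq-\eta$. Thus the harmonic function $\re S_Nf$ is nonnegative on $\C_\sigma$. It tends to $\re a_1>0$ as $\re s\rightarrow+\infty$, so it is positive on $\C_\sigma$ by the minimum principle.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). Choose a point of $G$ and a boundary point nearest to it. After an affine change, these points are $1$ and $0$. Then $G$ contains the disk $D=\{w:|w-1|<1\}$. By convexity, $G$ lies in an open half-plane whose boundary passes through $0$, and hence $D\subseteq G\subseteq\C_0$.

Let $\re\mathbf{B}P\geq0$. Since $P$ is bounded on $\overline{\C_0}$ and $\re P\geq0$ on $i\R$, we have $\re P\geq0$ on $\C_0$. Given $\eta>0$, the polynomial $\varepsilon(P+\eta)$ therefore maps $\C_0$ into $D$ when $\varepsilon>0$ is small. By (3), $\re S_NP+\eta>0$ on $\C_\sigma$. Now let $s\rightarrow\sigma$ and $\eta\rightarrow0$.

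(4)$\Rightarrow$(1). The functions $\re\mathbf{B}P$ form a real subspace of $C(\T^\infty,\R)$ containing the constants. By (4), the formula $\re\mathbf{B}P\mapsto\re S_NP(\sigma)$ gives a well-defined positive linear functional on this subspace. It takes the value $1$ at the constant $1$, so it has norm $1$. Any Hahn--Banach extension is integration against a probability measure $\mu$. Taking $P=n^{-s}$ and $P=-in^{-s}$, we see that $\mu$ represents $m_{N,\sigma}$.
\end{proof}

Condition (1) does not involve $G$, so from now on we write $\sigma_N$ for $\sigma_N(G)$. Condition (2) persists when $\sigma$ increases, and condition (4) is closed in $\sigma$. Consequently,
\begin{equation}\label{iff}
m_{N,\sigma}\ \text{is a moment sequence}\quad\Longleftrightarrow\quad\sigma\geq\sigma_N.
\end{equation}
Moreover, by (3), the number $\sigma_N$ does not change if $\mathcal{D}(G)$ is replaced by any subclass containing its Dirichlet polynomials. In particular, $\mathbf{r}_a(G)=\mathbf{r}(G)$. The Haar measure shows that $\sigma_1=0$.

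\section{The Rogosinski abscissa of a convex domain}

This section is devoted to the following theorem, which confirms the conjecture (\ref{conj}).

\begin{thm}\label{main}
We have $\sigma_2=\sigma_3=1$, and $\sigma_N<1$ for every $N\geq4$. Consequently, $\mathbf{r}(G)=\mathbf{r}_a(G)=1$ for every convex domain $G$.
\end{thm}

Taking disks for $G$, we get Rogosinski's theorem for Dirichlet series.

\begin{cor}
Let $f(s)=\sum_{n=1}^\infty a_nn^{-s}$ converge and be bounded in $\C_0$. Then
$$\Big|\sum_{n=1}^Na_nn^{-s}\Big|\leq\sup_{\C_0}|f|,\qquad\re s\geq1,\ N\in\N.$$
The number $1$ in the condition $\re s\geq1$ cannot be decreased.
\end{cor}

The proof of Theorem \ref{main} rests on two constructions of measures, one for short sums and one for long sums.

\subsection{Short partial sums}

It was noted in \cite{AGV} that the condition $n\leq N$ can be expressed through integer weights on the primes, and partial sums defined by such weights were studied in \cite{AES}. The next lemma is a version of the result of \cite{AES} for moment sequences. We call $w:\N\rightarrow\{0,1,2,\ldots\}$ a \textit{weight} if $w(nk)=w(n)+w(k)$ for all $n,k\in\N$.

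\begin{lem}\label{weights}
Let $L\in\N$ and $0<r<1$ satisfy $2r^{L+1}\leq1-r$. Suppose that a weight $w$ and a number $\sigma\geq0$ have the following properties:
\begin{itemize}
\item[(a)] $w(n)\leq L$ if and only if $n\leq N$;
\item[(b)] $p^{-\sigma}\leq r^{w(p)}$ for all primes $p\leq N$.
\end{itemize}
Then $\sigma_N\leq\sigma$.
\end{lem}
\begin{proof}
With $z=re^{i\theta}$, we have
\begin{align*}
T(\theta):=1+2\sum_{k=1}^Lr^k\cos k\theta&=\re\frac{1+z-2z^{L+1}}{1-z}\\
&\geq\frac{1-r^2-2r^{L+1}(1+r)}{|1-z|^2}\geq0.
\end{align*}
So $T(\theta)\dd\theta/2\pi$ is a probability measure on $[0,2\pi]$. Push it forward to $\T^\infty$ by the map which sends $\theta$ to the character $n\mapsto e^{iw(n)\theta}$. By (a), the resulting moment sequence equals $r^{w(n)}$ for $n\leq N$ and $0$ for $n>N$.

Let $\psi$ be completely multiplicative, with $\psi(p)=p^{-\sigma}r^{-w(p)}$ for $p\leq N$ and $\psi(p)=0$ for $p>N$. The product of the above sequence with $\psi$ is $m_{N,\sigma}$. It is a moment sequence by (b) and Lemma \ref{moments}, and (\ref{iff}) applies.
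\end{proof}

\begin{cor}\label{short}
We have $\sigma_2\leq1$, $\sigma_3\leq1$, and $\sigma_N<1$ for $4\leq N\leq11$.
\end{cor}
\begin{proof}
Take $L$, $r$ and the values $w(p)$ for $p\leq N$ from the table below, and put $w(p)=L+1$ for all primes $p>N$.
$$
\begin{array}{c|ccccc|c|l|l|l}
N&w(2)&w(3)&w(5)&w(7)&w(11)&L&r&2r^{L+1}&\min_{p\leq N}p\,r^{w(p)}\\ \hline
2,3&1&1&&&&1&0.5&0.5&1\\
4,5&1&2&2&&&2&0.58&0.390\ldots&1.0092\\
6,7&2&3&4&5&&5&0.71&0.256\ldots&1.0082\\
8&1&2&3&3&&3&0.6&0.2592&1.08\\
9&2&3&5&5&&6&0.73&0.220\ldots&1.036\ldots\\
10,11&2&3&4&5&5&6&0.73&0.220\ldots&1.0658
\end{array}
$$
In each case $2r^{L+1}\leq1-r$, and the primes of weight at most $L$ are exactly the primes $p\leq N$. The sets of composite numbers of weight at most $L$ are, row by row,
$$\emptyset,\quad\{4\},\quad\{4,6\},\quad\{4,6,8\},\quad\{4,6,8,9\},\quad\{4,6,8,9,10\}.$$
This verifies (a). The last column shows that (b) holds for $\sigma=1$. For $N\geq4$ the inequalities in (b) are strict, so they remain valid for some $\sigma<1$.
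\end{proof}

\subsection{Long partial sums}

For larger $N$ we look for a measure carried by the characters $n\mapsto n^{it}$. This amounts to finding a positive definite function on $\R$ which takes the value $m_{N,\sigma}(n)$ at $\log n$.

For a real, even, continuous function $u$ with compact support, put
$$W_u(t)=t^2\int_0^\infty u(x)\cos tx\dd x,\quad t>0.$$
Write $x_+=\max\{x,0\}$. For $a>0$ we shall use the functions
$$\tau_a(x)=(1-|x|/a)_+,\qquad q_a(x)=\tau_a(x)^2.$$
Integration by parts gives
\begin{equation}\label{bumps}
W_{\tau_a}(t)=\frac{1-\cos at}{a},\qquad W_{q_a}(t)=\frac2a\Big(1-\frac{\sin at}{at}\Big).
\end{equation}

Now let $N\geq2$ and $0<\sigma\leq1$. Let $\phi=\phi_{N,\sigma}$ be the even continuous function which equals $e^{-\sigma x}$ on $[0,\log N]$, is affine on $[\log N,\log(N+1)]$, and vanishes on $[\log(N+1),\infty)$. Thus $\phi(\log n)=m_{N,\sigma}(n)$ for all $n\in\N$. Since no $\log n$ lies in $(0,\log2)$, we are free to change $\phi$ on that interval.

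\begin{lem}\label{correction}
Let $\beta$ be a real, even, continuous function with $\beta(0)=0$ and $\beta(x)=0$ for $|x|\geq\log2$. If $W_\phi+W_\beta\geq0$ on $(0,\infty)$, then $\sigma_N\leq\sigma$.
\end{lem}
\begin{proof}
The function $u=\phi+\beta$ is continuous and compactly supported, and its Fourier transform $\widehat u$ is nonnegative. Hence $\widehat u$ is integrable and
$$\frac1{2\pi}\int_{\R}n^{it}\,\widehat u(t)\dd t=u(\log n)=m_{N,\sigma}(n),\quad n\in\N.$$
The case $n=1$ shows that $\widehat u(t)\dd t/2\pi$ is a probability measure. Its image under the map which sends $t$ to the character $n\mapsto n^{it}$ represents $m_{N,\sigma}$.
\end{proof}

\begin{lem}\label{estimate}
For $N\geq2$, $0<\sigma\leq1$ and $t>0$,
$$W_\phi(t)\geq\frac{\sigma t^2}{\sigma^2+t^2}-N^{-\sigma}\min\Big\{\frac{t^2}{\sigma},\ 1+t,\ 2N+2\Big\}.$$
\end{lem}
\begin{proof}
Put $h=\log(1+1/N)$, so that $1/(N+\frac12)\leq h\leq1$. Let
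$$k(y)=e^{-\sigma y}-(1-y/h)_+\quad(y\geq0),\qquad I(t)=\int_0^\infty k(y)e^{ity}\dd y.$$
The difference $e^{-\sigma x}-\phi(x)$ vanishes on $[0,\log N]$ and equals $N^{-\sigma}k(x-\log N)$ for $x\geq\log N$. Therefore
$$W_\phi(t)=\frac{\sigma t^2}{\sigma^2+t^2}-N^{-\sigma}t^2\re\big(N^{it}I(t)\big).$$
Since $\sigma h\leq1$, we have $0\leq k(y)\leq e^{-\sigma y}$, and so $|I(t)|\leq1/\sigma$. On the other hand,
$$I(t)=\frac1{\sigma-it}-\frac it-\frac{1-e^{iht}}{ht^2}=\frac{-i\sigma}{t(\sigma-it)}-\frac{1-e^{iht}}{ht^2}.$$
This gives
$$t^2|I(t)|\leq\sigma+\min\{t,2/h\}\leq1+\min\{t,2N+1\},$$
and the lemma follows.
\end{proof}

For $\sigma=1$, the lower bound in Lemma \ref{estimate} has a surplus at moderate $t$ but is negative for $t\geq N$. The correction $\beta$ must move the surplus to the high frequencies. A narrow peak minus a wide peak of the same height does this, and one choice works for all $N\geq12$.

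\begin{lem}\label{numerical}
Put
$$\beta=\frac{\log2}{4}\big(q_{1/6}-\tau_{\log2}\big),\qquad A(t)=\frac{t^2}{1+t^2},\qquad E(t)=\frac1{12}\min\{t^2,\,1+t,\,26\}.$$
Then
$$A(t)+W_\beta(t)-E(t)\geq\frac1{100}\min\{1,t^2\},\quad t>0.$$
\end{lem}
\begin{proof}
By (\ref{bumps}),
\begin{equation}\label{Wbeta}
W_\beta(t)=3\log2\,\Big(1-\frac{\sin(t/6)}{t/6}\Big)-\frac{1-\cos(t\log2)}{4}.
\end{equation}
The first term on the right is nonnegative. Write $V=A+W_\beta-E$. We consider four ranges of $t$.

\textit{Case 1: $0<t\leq2$.} We have $W_\beta(t)\geq-(t\log2)^2/8\geq-t^2/16$, and hence
$$V(t)\geq\Big(\frac15-\frac1{16}-\frac1{12}\Big)t^2=\frac{13}{240}\,t^2.$$

\textit{Case 2: $2\leq t\leq3$.} Here $t\log2<2.08<2\pi/3$, so $\cos(t\log2)\geq-\frac12$ and
$$V(t)\geq\frac45-\frac38-\frac13=\frac{11}{120}.$$

\textit{Case 3: $3\leq t\leq6\pi$.} The product formula for the sine gives $\frac{\sin v}{v}\leq1-\frac{v^2}{\pi^2}$ for $0<v\leq\pi$. Since $12\pi^2/\log2<175$, the first term in (\ref{Wbeta}) is at least $t^2/175$. The minimum of $\frac{t^2}{175}-\frac t{12}$ is $-\frac{175}{576}$, and thus
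$$V(t)\geq\frac9{10}+\frac{t^2}{175}-\frac12-\frac{1+t}{12}\geq\frac{19}{60}-\frac{175}{576}>0.012.$$

\textit{Case 4: $t\geq6\pi$.} For $v\geq\pi$ we have $\frac{\sin v}v\leq\frac1{2\pi}<0.16$, because $\sin v\leq0$ on $[\pi,2\pi]$. Since $3\log2>2.07$,
$$V(t)\geq0.99+2.07\cdot0.84-\frac12-\frac{13}{6}>0.06.$$

In every case $V(t)\geq\frac1{100}\min\{1,t^2\}$.
\end{proof}

We can now put the two constructions together.

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{main}.}
Fix $N\geq12$, and let $\beta$, $A$ and $E$ be as in Lemma \ref{numerical}. Note that $\beta(0)=0$ and that $\beta$ vanishes for $|x|\geq\log2$. Since $(2N+2)/N\leq26/12$, Lemma \ref{estimate} gives
$$W_\phi(t)\geq\sigma A(t)-\sigma^{-1}N^{1-\sigma}E(t),\quad0<\sigma\leq1.$$
We have $A(t)\leq\min\{1,t^2\}$ and $E(t)\leq3\min\{1,t^2\}$. Hence, by Lemma \ref{numerical},
$$W_\phi(t)+W_\beta(t)\geq\Big(\frac1{100}-(1-\sigma)-3\big(\sigma^{-1}N^{1-\sigma}-1\big)\Big)\min\{1,t^2\}.$$
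The factor in parentheses is positive when $\sigma<1$ is close enough to $1$. So $\sigma_N<1$ by Lemma \ref{correction}. Together with Corollary \ref{short}, this proves all the upper bounds.

It remains to show that $\sigma_2,\sigma_3\geq1$. For $K\in\N$, let
$$P(s)=1+2\sum_{k=1}^K\Big(1-\frac k{K+1}\Big)(-1)^k2^{-ks}.$$
Then $\re\mathbf{B}P(\chi)$ is the Fej\'er kernel evaluated at $-\chi(2)$, so it is nonnegative. On the other hand,
$$S_2P(\sigma)=S_3P(\sigma)=1-\frac{K}{K+1}\,2^{1-\sigma}.$$
If $\sigma<1$, this is negative for large $K$, and condition (4) of Proposition \ref{criterion} fails for $N=2,3$.
$\hfill\square$

\section{The asymptotic behavior of the abscissas}

We now determine how fast $\sigma_N$ tends to $0$.

\begin{thm}\label{asymptotic}
For all sufficiently large $N$,
\begin{equation}\label{twosided}
\frac15\log N\leq\sigma_NN^{\sigma_N}\leq50\log N.
\end{equation}
Consequently,
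$$\sigma_N=\frac{2\log\log N-\log\log\log N+O(1)}{\log N},\quad N\rightarrow\infty.$$
\end{thm}

The two inequalities in (\ref{twosided}) are the subject of the next two lemmas. For the upper bound, we replace the narrow peak of Lemma \ref{numerical} by a sum of peaks, one for each dyadic scale.

\begin{lem}\label{upper}
Let $N\geq2$ and $J=\lceil\log_2N\rceil$. If $0<\sigma\leq1$ and $\sigma N^\sigma\geq32J+10$, then $\sigma_N\leq\sigma$.
\end{lem}
\begin{proof}
Put
$$\gamma=\sum_{j=1}^Jq_{2^{-j}},\qquad\beta=4N^{-\sigma}\big(\gamma-J\tau_{1/2}\big).$$
Then $\beta(0)=0$, and $\beta$ vanishes for $|x|\geq\frac12$, in particular for $|x|\geq\log2$.

By (\ref{bumps}), $W_{q_{2^{-j}}}(t)$ is always nonnegative, and it is at least $2^j$ when $t\geq2^{j+1}$. Given $t\geq4$, take the largest $j\leq J$ with $2^{j+1}\leq t$. Either $j=J$, in which case $2^j\geq N$, or $2^j>t/4$. Hence
\begin{equation}\label{gamma}
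4W_\gamma(t)\geq\min\{t,4N\},\quad t\geq4.
\end{equation}
Write $\omega(t)=\min\{1,t^2/\sigma^2\}$. We claim that
$$\min\Big\{\frac{t^2}\sigma,\ 1+t,\ 2N+2\Big\}\leq5\,\omega(t)+4W_\gamma(t),\quad t>0.$$
For $t\leq\sigma$ this holds because $t^2/\sigma\leq\omega(t)$. For $\sigma\leq t\leq4$ it holds because $1+t\leq5=5\,\omega(t)$. For $t\geq4$ it follows from (\ref{gamma}). We also have
$$\frac{\sigma t^2}{\sigma^2+t^2}\geq\frac\sigma2\,\omega(t),\qquad W_{\tau_{1/2}}(t)=2\Big(1-\cos\frac t2\Big)\leq4\,\omega(t).$$
Combining these estimates with Lemma \ref{estimate}, we get
$$W_\phi(t)+W_\beta(t)\geq\Big(\frac\sigma2-(5+16J)N^{-\sigma}\Big)\omega(t)\geq0.$$
Lemma \ref{correction} finishes the proof.
\end{proof}

For the lower bound we use the Hilbert matrix, the standard example for the unboundedness of triangular truncation \cite{KP}. This matrix has recently been applied to partial sums of bounded Dirichlet series by Chen and Fu \cite{CF}. Here we need, in addition, a test function with nonnegative real part which vanishes at $s=0$. Recall Hilbert's inequality
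\begin{equation}\label{hilbert}
\Big|\sum_{j\neq k}\frac{x_jy_k}{j-k}\Big|\leq\pi\Big(\sum_j|x_j|^2\Big)^{1/2}\Big(\sum_k|y_k|^2\Big)^{1/2},
\end{equation}
which holds because $\sum_{d\neq0}e^{id\theta}/d=i(\pi-\theta)$ for $0<\theta<2\pi$.

\begin{lem}\label{lower}
Let $N\geq100$ and $K=\lfloor\sqrt N/5\rfloor$. Then
$$\sigma_N(2N)^{\sigma_N}\geq\frac{\log K-1}{\pi\log2}.$$
\end{lem}
\begin{proof}
For $1\leq j,k\leq K$, put
$$u_j=2K+j,\qquad v_k=\Big\lfloor\frac N{2u_k}\Big\rfloor.$$
Since $2K<u_j\leq3K$, we have
\begin{equation}\label{range}
\frac N4\leq2K\Big(\frac N{6K}-1\Big)<u_jv_k\leq\frac{3N}4.
\end{equation}
Moreover,
\begin{equation}\label{triangle}
2u_jv_k\leq N\quad\Longleftrightarrow\quad j\leq k.
\end{equation}
Indeed, if $j\leq k$, then $2u_jv_k\leq2u_kv_k\leq N$. If $j>k$, then
$$\frac N{2u_k}-\frac N{2u_j}\geq\frac N{18K^2}>1,$$
and so $v_k>N/(2u_j)$.

Define the Dirichlet polynomials
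$$Q(s)=\frac1{\pi K}\sum_{j\neq k}\frac{(u_jv_k)^{-s}}{j-k},\qquad P(s)=1-2^{-s}-\frac12(1-2^{-s})^2Q(s).$$
Applying (\ref{hilbert}) with $x_j=\chi(u_j)$ and $y_k=\chi(v_k)$, we get $|\mathbf{B}Q|\leq1$ on $\T^\infty$. For $z=\chi(2)$ we have $-\frac12(1-z)^2=z(1-\re z)$, and therefore
$$\re\mathbf{B}P(\chi)=(1-\re z)\Big(1+\re\big(z\,\mathbf{B}Q(\chi)\big)\Big)\geq0.$$

Next we compute $S_NP$ from the expansion
$$P=1-2^{-s}-\tfrac12Q+2^{-s}Q-\tfrac12\,4^{-s}Q.$$
By (\ref{range}), $S_N$ keeps every term of $Q$ and removes every term of $4^{-s}Q$. By (\ref{triangle}), it keeps exactly those terms of $2^{-s}Q$ for which $j<k$. Take $\sigma=\sigma_N$ and group the pairs $(j,k)$ and $(k,j)$ together. This gives
$$S_NP(\sigma)=1-2^{-\sigma}-\frac1{\pi K}\sum_{j<k}\frac{(2^{-\sigma}-\frac12)(u_jv_k)^{-\sigma}+\frac12(u_kv_j)^{-\sigma}}{k-j}.$$
By Theorem \ref{main}, $2^{-\sigma}\geq\frac12$. So (\ref{range}) shows that each numerator is at least $(2N)^{-\sigma}$. Also,
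$$\sum_{j<k}\frac1{k-j}=\sum_{d=1}^K\frac{K-d}d\geq K(\log K-1).$$
Condition (4) of Proposition \ref{criterion} holds at $\sigma=\sigma_N$, and we conclude that
$$0\leq S_NP(\sigma)\leq\sigma\log2-\frac{\log K-1}{\pi}\,(2N)^{-\sigma}.$$
This is the asserted inequality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{asymptotic}.}
The function $\sigma\mapsto\sigma N^\sigma$ increases from $0$ to $N$ on $[0,1]$. For large $N$ it therefore takes the value $50\log N$ at some $\sigma\in(0,1)$. Since $32/\log2<47$, this value exceeds $32\lceil\log_2N\rceil+10$ for large $N$. Lemma \ref{upper} gives $\sigma_N\leq\sigma$, which is the upper bound in (\ref{twosided}). In particular, $\sigma_N\rightarrow0$.

In Lemma \ref{lower} we have $\log K=\frac12\log N+O(1)$ and $2^{\sigma_N}\rightarrow1$. Hence
$$\liminf_{N\rightarrow\infty}\frac{\sigma_NN^{\sigma_N}}{\log N}\geq\frac1{2\pi\log2}>\frac15,$$
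and (\ref{twosided}) is proved.

Finally, put $x=\sigma_N\log N$. Taking logarithms in (\ref{twosided}), we obtain
$$x+\log x=2\log\log N+O(1).$$
It follows that $x\sim2\log\log N$, and so $\log x=\log\log\log N+O(1)$. Substituting this back gives the asymptotic formula.
$\hfill\square$

\begin{rem}
For a power series in $2^{-s}$, the operator $S_N$ takes the partial sum of degree $L=\lfloor\log_2N\rfloor$. By (\ref{schur}), the optimal abscissa within this subclass is
$$\frac{\log(1/r_L)}{\log2}\sim\frac{\log\log N}{\log N}.$$
Thus these series are extremal for $N=2,3$, but for large $N$ they account for only half of $\sigma_N$.
\end{rem}

A positive answer to the following question would replace the term $O(1)$ in Theorem \ref{asymptotic} by a constant plus $o(1)$, as in (\ref{schur}).

\begin{Qes}
Does $\sigma_NN^{\sigma_N}/\log N$ converge as $N\rightarrow\infty$?
\end{Qes}

\section{Zeros and integral means of partial sums}

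The numbers $\sigma_N$ also describe the exact zero-free half-planes for partial sums of Dirichlet series with positive real part.

\begin{cor}
For $N\geq2$,
$$\sup\{\re s:\ S_Nf(s)=0\ \text{for some}\ f\in\mathcal{D}(\C_0)\}=\sigma_N.$$
In particular, if a Dirichlet series converges and has positive real part in $\C_0$, then none of its partial sums vanishes in $\C_1$.
\end{cor}
\begin{proof}
By Proposition \ref{criterion} and (\ref{iff}), $\re S_Nf>0$ on $\C_{\sigma_N}$ for all $f\in\mathcal{D}(\C_0)$. So the supremum is at most $\sigma_N$, and the last assertion follows from Theorem \ref{main}.

For the converse, note first that $\sigma_N>0$. Indeed, a measure representing $m_{N,0}$ would satisfy $\chi(2)=1$ almost everywhere, forcing $m_{N,0}(2^k)=1$ for all $k$. Now let $0\leq\sigma<\sigma_N$. By Proposition \ref{criterion}, there is a Dirichlet polynomial $P$ with $\re\mathbf{B}P\geq0$ and $\re S_NP(\sigma)<0$. Then $f=P-S_NP(\sigma)$ belongs to $\mathcal{D}(\C_0)$, and $S_Nf(\sigma)=0$.
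\end{proof}

For $1\leq p<\infty$, the Hardy space $\mathcal{H}^p$ of Dirichlet series is the completion of the Dirichlet polynomials in the norm $\|P\|_p=\|\mathbf{B}P\|_{L^p(\T^\infty)}$, taken with respect to the Haar measure (see \cite{QQ}). The measures constructed above give contractions on all these spaces.

\begin{cor}
Let $1\leq p<\infty$ and $f=\sum_na_nn^{-s}\in\mathcal{H}^p$. If $\sigma\geq\sigma_N$, and in particular if $\sigma\geq1$, then
$$\Big\|\sum_{n=1}^N\frac{a_n}{n^{\sigma}}\,n^{-s}\Big\|_p\leq\|f\|_p.$$
\end{cor}
\begin{proof}
The coefficient functionals are continuous on $\mathcal{H}^p$, so we may assume that $f$ is a Dirichlet polynomial. If $\mu$ represents $m_{N,\sigma}$, then
$$\sum_{n=1}^Na_nn^{-\sigma}\chi(n)=\int_{\T^\infty}\mathbf{B}f(\chi\chi')\dd\mu(\chi').$$
The result follows from Minkowski's inequality and the translation invariance of the Haar measure.
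\end{proof}

\end{document}
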